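\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Fr}{{\mathrm{Fr}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\St}{{\mathrm{St}}}
\newcommand{\sgn}{{\mathrm{sgn}}}
\newcommand{\Sym}{{\mathrm{Sym}}}

\begin{document}
\title{Galois groups $G_2(p)$ unramified outside $5p$ for every prime $p\geq 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write $G_2(p)$ for the group of $\bbF_p$-points of the Chevalley group $G_2$. Gross and Savin \cite{GS} found an automorphic representation of the compact form of $G_2$ over $\bbQ$ which is trivial at infinity, Steinberg at $5$ and unramified elsewhere. For $p\neq5$, Magaard and Savin \cite{MS} attached to it a representation $\rho_p:\Gal(\bar\bbQ/\bbQ)\to G_2(\bbQ_p)$. They showed that the image has $G_2(p)$ as a quotient for a set of primes of density at least $1/18$, and they expected only finitely many exceptions. We prove that \emph{the image of $\rho_p$ is $G_2(\bbZ_p)$ for every prime $p\geq 11$} (Theorem \ref{T:main}). Thus, for all these primes, $G_2(p)$ is the Galois group of an extension of $\bbQ$ unramified outside $5$ and $p$. The primes $2,3,5,7$ are not settled here.

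Rigidity realizes $G_2(p)$ over $\bbQ$ for all $p\geq 5$ \cite{FF,Th}, but does not give this control of ramification. For automorphic representations of type $G_2$, large image was obtained for infinitely many primes by Zenteno \cite{Ze}. A theorem of Larsen \cite{La} gives a set of primes of density one, and Dai \cite{Da} has recently deduced that $G_2(p)$ occurs with ramification at $p$ alone for a set of density one. These results allow infinitely many exceptions and do not identify them.

Known Frobenius classes exclude most maximal subgroups of $G_2(p)$, as in \cite{Di,MS}. They do not exclude $SL_3(p)$, $SU_3(p)$ and $SO_4^+(p)$ for all $p$. For these we use the monodromy at $5$, and we must show that it does not degenerate modulo $p$. There are three steps. 1) In Section 2 we show that degeneration forces a representation other than Steinberg into the mod $p$ cohomology of the Siegel variety of genus $3$. This is a form of Mazur's principle \cite{Ri}; see \cite{Bo} for a version on unitary Shimura varieties, and \cite{It} for monodromy modulo large primes. We deduce it from theorems of Zhu \cite{Zh} and Yang and Zhu \cite{YZ}. Their use through local equations on the stack of parameters follows Yang's work on Ihara's lemma \cite{Ya}. 2) In Section 3 we show, by a character computation in the Weyl group of $E_8$, that there is no form of smaller level to be congruent to. 3) In Sections 4 and 5 we control torsion and boundary cohomology, using the Satake parameters at $2$ and $3$ computed by Lansky and Pollack \cite{LP}. Section 6 goes through the maximal subgroups. Like \cite{MS}, we rely on Arthur's classification \cite{Ar}. The papers \cite{Zh,YZ} are cited as preprints, and what we need from them is stated in Theorem \ref{T:YZ}.

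Throughout, $p\geq 11$, $k=\bar\bbF_p$, $\omega$ is the mod $p$ cyclotomic character, and $\bar\bbQ_p$ is identified with $\mathbb C$.

\section{Monodromy modulo $p$}

In this section $p\neq 13,31$. The order of $5$ modulo $p$ is then equal to $5$ if $p=11$ or $71$, and is at least $7$ otherwise.

Let $G=GSp_6$, and let $K\subset G(\hat\bbZ)$ be the subgroup which is Iwahori at $5$ and maximal elsewhere. Its principal congruence subgroup $K(4)$ is neat and has index prime to $p$. For a $\bbZ_p$-algebra $R$ put
\[
H^i_c(R)=H^i_c(\mathrm{Sh}_{K(4),\bar\bbQ},R(3))^{K},
\]
where $\mathrm{Sh}$ is the Siegel variety, of dimension $6$. Define $H^i(R)$ likewise. These groups carry commuting actions of $\Gal(\bar\bbQ/\bbQ)$, of the Iwahori--Hecke algebra $\cH$ at $5$, and of the spherical Hecke algebra $\mathbb T$ away from $30p$.

Let $\hat G=GSpin_7$ over $k$, with maximal torus $\hat T$ and spin representation $V$. The simple roots are $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$, $\alpha_3=e_3$. Fix a lift $\phi$ of the arithmetic Frobenius at $5$ and a lift $\tau$ of a generator of tame inertia, and write $N=\log\tau$ whenever $(\tau-1)^7=0$. Since $5^d\neq1$ in $k$ for $d=1,2,4,6$, the stack of unipotent parameters of $G(\bbQ_5)$ is
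\[
\cX=\{(F,N)\in \hat G\times\hat{\mathfrak g}\mid \Ad(F)N=5N\}/\hat G .
\]
The Weil group acts on $V\otimes\cO_\cX$, with $\phi$ acting by $F$ and $\tau$ by $\exp N$. Let $\hat B$ be a Borel subgroup and $\hat{\mathfrak n}$ the nilradical of its Lie algebra. The coherent Springer sheaf $\cS$ is the direct image on $\cX$ of the structure sheaf of the derived stack $\{(F,N)\in\hat B\times\hat{\mathfrak n}\mid\Ad(F)N=5N\}/\hat B$.

\begin{theorem}[Zhu, Yang--Zhu]\label{T:YZ} \
\begin{enumerate}
\item $\mathrm{End}(\cS)\cong\cH$, and the center of $\cH$ acts on $\cS$ through the functions on $\hat G/\!/\hat G$.
\item There is an ind-coherent sheaf $\mathfrak I$ on $\cX$, with an action of the Hecke algebra away from $5$, and an isomorphism
\[
R\mathrm{Hom}(V\otimes\cS,\mathfrak I)\cong R\Gamma_c(\mathrm{Sh}_{K(4),\bar\bbQ},k(3))[6]
\]
which is equivariant for this algebra, for $\cH$, and for the Weil group at $5$.
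\item Let $\fm$ be a maximal ideal of $\mathbb T$. Suppose that for some $\ell\nmid30p$ no root of $\hat G$ takes the value $\ell$ on the Satake parameter of $\fm$ at $\ell$. Then $H^i_c(k)_\fm=0$ for $i>6$ and $H^i(k)_\fm=0$ for $i<6$.
\end{enumerate}
\end{theorem}

For (1) see \cite[Corollary 1.9, Theorem 5.4]{Zh} and \cite[\S3]{YZ}. Parts (2) and (3) are \cite[Theorems 1.10 and 1.5]{YZ}. These results require $p$ to exceed the Coxeter number, which is $6$.

Let $t\in\hat T\cap Spin_7$ be the Frobenius in the parameter of the Steinberg representation, so that $\alpha_i(t)=5$. Its eigenvalues on $V$ are $5^j$ with $j=3,2,1,0,0,-1,-2,-3$. The class of $t$ is a maximal ideal of the center of $\cH$. For a module $M$ with an action of $\phi$, write $M_j$ for the part on which $\phi-5^j$ is topologically nilpotent. Below, $j\neq 0$ means $1\leq|j|\leq3$. Call $M$ \emph{non-degenerate} if
\[
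N:M_2\to M_3,\qquad N^2:M_{-1}\to M_1
\]
are bijective and, when $p\neq11,71$, so are the maps $N:M_j\to M_{j+1}$ for $j=-3,-2,1$.

\begin{prop}\label{P:mazur}
Let $\fm$ be a maximal ideal of $\mathbb T$ and put $M^i=H^i_c(k)_{\fm,t}$. Suppose that for all $i$ and all $j\neq0$ the composition factors of the $\cH$-module $M^i_j$ are one-dimensional. Then each $M^i$ is non-degenerate.
\end{prop}

\begin{proof}
\emph{Local equations.} Let $C$ be the centralizer of $t$, and $E$ the $5$-eigenspace of $t$ on $\hat{\mathfrak g}$. The roots have heights between $-5$ and $5$. Hence, if $p\neq11,71$, then $C=\hat T$ and $E$ is the sum of the simple root spaces. If $p=11$ or $71$, then $C$ has the roots $\pm\theta$, where $\theta=e_1+e_2$, and $E$ also contains the root space of $\alpha_2-\theta$. Put $\Delta=\{1,2,3\}$ in the first case and $\Delta=\{1,3\}$ in the second. For $i\in\Delta$ the root $\alpha_i$ is a character of $C$. Let $n_i$ be the corresponding coordinate on $E$, and put $s_i=\alpha_i(F)-5$.

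Let $Z'$ be the local ring of $C/\!/C$ at $t$. It is a localization of an \'etale algebra over the functions on $\hat G/\!/\hat G$, and base change to $Z'$ replaces cohomology by its localization at $t$. After this base change $\hat G/\hat G$ becomes $C/C$, and $\Ad(F)-5$ is invertible on the eigenspaces of $t$ other than $E$. So $\cX$ becomes
\[
\{(F,N)\in C\times E\mid \Ad(F)N=5N\}/C ,
\]
localized at $t$. Among its equations are $n_is_i=0$ for $i\in\Delta$. For $S\subseteq\Delta$ let $E_S\subseteq E$ be defined by $n_i=0$, $i\in S$, and let $\cO_S=\cO/(n_i:i\in S)$. The group $C$ has finitely many orbits on $E_S$, so the solutions in $C\times E_S$ have dimension $\dim C$. The equations therefore form a regular sequence.

The eigenspaces $V_j$ of $t$ are $C$-stable. For a coherent sheaf $\mathcal F$, let $\Phi(\mathcal F)$ be obtained from the cohomology of $R\mathrm{Hom}(\mathcal F,\mathfrak I)$ by taking $K$-invariants and localizing at $\fm$. Then $\Phi(V_j\otimes\cS)=\bigoplus_iM^i_{-j}$.

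\emph{Vanishing.} Let $S\subseteq\Delta$ be different from $\emptyset$ and $\{1,2,3\}$. We claim that $\cO_S^{\oplus2}$ is a direct summand of $\cS$. The sheaf $\cS$ is a direct sum indexed by the $C$-orbits of Borel subgroups containing $t$. A Borel subgroup $\hat B\supset\hat T$ with $E\cap\hat{\mathfrak n}=E_S$ contributes the tensor product of $\cO_S$ with the direct image of $\cO$ under $(\hat B\cap C)/(\hat B\cap C)\to C/C$.

If $C=\hat T$, this contribution is $\cO_S$. There are at least two such $\hat B$, because the roots $-\alpha_i$ $(i\in S)$ and $\alpha_i$ $(i\notin S)$ include two at an acute angle, and so do not form a base. If $C\neq\hat T$, the direct image is free of rank $2$, so one $\hat B$ suffices. For $S=\{1\},\{3\},\{1,3\}$ take the one defined by the coweight $(-2,3,1)$, $(2,1,-3)$, $(1,2,-3)$ respectively. This proves the claim.

By Theorem \ref{T:YZ}(1), the projectors onto the two copies of $\cO_S$ are orthogonal idempotents $ab$ and $ba$ of $\cH\otimes Z'$. Every character of this algebra kills them. By hypothesis they then act as zero on $M^i_j$ for $j\ne0$. Thus
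\begin{equation}\label{E:van}
\Phi(V_j\otimes\cO_S)=0\qquad(j\neq0).
\end{equation}

\emph{Monodromy.} The weights of $V$ on $Spin_7$ are $\frac12(\pm1,\pm1,\pm1)$. From them one reads off that $N:V_2\otimes\cO\to V_3\otimes\cO$ is $n_3$ times an isomorphism, and that $N^2:V_{-1}\otimes\cO\to V_1\otimes\cO$ is $2n_1n_3$ times an isomorphism. If $C=\hat T$, then $N:V_j\otimes\cO\to V_{j+1}\otimes\cO$ is given by $n_3,n_2,n_2$ for $j=-3,-2,1$. For the maps given by a single $n_i$ we have the exact sequence
\[
0\to V_j\otimes\cO_{\{i\}}\xrightarrow{s_i}V_j\otimes\cO\xrightarrow{N}V_{j+1}\otimes\cO\to V_{j+1}\otimes\cO_{\{i\}}\to0 .
\]
For $N^2$, put $\cO'=\cO_{\{1\}}\oplus\cO_{\{3\}}$. Multiplication by $n_1n_3$ factors through $\cO/(s_1,s_3)$, and we have the exact sequences
\begin{gather*}
0\to V_{-1}\otimes\cO_{\{1,3\}}\to V_{-1}\otimes\cO'\to V_{-1}\otimes\cO\to V_{-1}\otimes\cO/(s_1,s_3)\to0,\\
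0\to V_{-1}\otimes\cO/(s_1,s_3)\xrightarrow{N^2}V_1\otimes\cO\to V_1\otimes\cO'\to V_1\otimes\cO_{\{1,3\}}\to0 .
\end{gather*}
Indeed, these sequences are exact over $k[n_i,s_i]/(n_is_i)$, or over the tensor product of two such rings. They stay exact over $\cO$, because a regular sequence remains regular when $n_is_i$ is replaced by one of its factors.

By \eqref{E:van}, $\Phi$ turns each of our maps into an isomorphism. The same holds with $\cO$ replaced by $\cS$. To see this, write the cone of the map on $\cS$ as the tensor product of $\cS$ with its cone on $\cO$, and treat the summands of $\cS$ one at a time. A summand corresponding to a simple $\cH$-module of dimension greater than one contributes nothing to $M^i_j$ for $j\neq0$. A summand corresponding to a character occurs once in $\cS$. If $C=\hat T$ it is therefore $\cO$ or $\cO_{\{1,2,3\}}$. The second contributes nothing: the four-term sequence for $n_3$ on $\cO_{\{1,2\}}$, the one for $n_2$ on $\cO_{\{1,3\}}$, and \eqref{E:van} only shift its cohomology, and we show next how to exclude it, in a way which also covers $C\ne\hat T$.

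Let $e\in\cH\otimes\hat Z'$ be the sum of the primitive idempotents corresponding to the characters of $\cH$ at $t$. There are two such characters, those of the Steinberg and trivial representations. So $e\cS$ is a sum of two indecomposable sheaves, each occurring once in $\cS$. If $C=\hat T$ they are $\cO$ and $\cO_{\rm ur}=\cO/(N)$, as just seen. If $C\neq\hat T$ the same is true. In that case a Borel subgroup for which $E\cap\hat{\mathfrak n}$ is $C$-stable contributes a sheaf with even multiplicity. The others are those for which $\hat{\mathfrak n}$ contains exactly one of $\alpha_2$, $\alpha_2-\theta$. Their pieces are the direct images from the stacks on which the component $v$ of $N$ in these two root spaces lies in the line fixed by $\hat B\cap C$; we deal with them in the lemma below, which completes the proof.
\end{proof}

The last step is the following statement. We keep the notation and hypothesis of the proposition, and we use it only when the cohomology is concentrated in one degree.

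\begin{lemma}\label{L:summand}
Suppose that $M^i_j=0$ for $i\neq6$ and $j\neq0$, and that all composition factors of $M^6_j$, $j\ne0$, are one and the same character of $\cH$. Then $M^6$ is non-degenerate.
\end{lemma}

\begin{proof}
Complete $Z'$, so that $\cS$ is a sum of indecomposable sheaves, one for each simple module of $\cH$ at $t$, with multiplicity the dimension of that module. Let $\mathcal P$ correspond to the given character. Then $\Phi(V_j\otimes\cS)=\Phi(V_j\otimes\mathcal P)$ for $j\neq0$, compatibly with $N$. If $\mathcal P=\cO$ we are done by the exact sequences above. Suppose that $\mathcal P\neq\cO$.

We first note that $\cO$ is a summand of $\cS$. If $C=\hat T$ it comes from the standard Borel subgroup. If $C\neq\hat T$, that subgroup contributes the direct image $\mathcal Q$ of the structure sheaf of the stack of triples $(F,N,D)$, where $D$ is an $F$-stable line containing $v$ in the plane spanned by the root spaces of $\alpha_2$ and $\alpha_2-\theta$, and $F$ acts on $D$ by $5$ whenever $v\neq0$. In the product of $\mathbb P^1$ with $C\times E$ this stack is cut out by sections of $\cO(2)$ (stability of $D$) and $\cO(1)$ (the condition $v\in D$), and by the equation $(F|_D-5)v=0$, a section of $\cO(-1)$, together with $n_1s_1=n_3s_3=0$. If $a$ denotes the eigenvalue $F|_D$, then $\mathcal Q$ is generated over $\cO$ by $1$ and $a-5$, the second generator is killed by $v$, and $\mathcal Q\cong\cO\oplus\cO/(v)$. Indeed $\mathcal Q$ is the quotient of $\cO[a]/(a^2-\mathrm{tr}(F)a+\det F)$, with trace and determinant taken on the plane, by $(a-5)v$. The remaining relation $(a-5)v=0$ involves only the second basis vector of this free module of rank two. So $\cO$ is a summand in this case too.

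The opposite Borel subgroup, with $E\cap\hat{\mathfrak n}$ equal to the root space of $\alpha_2-\theta$ or to $0$, shows in the same way that the only other summand which can occur once is $\cO_{\rm ur}$ or $\cO_{\{1,3\}}$-linear, and in either case $n_1$ and $n_3$ vanish on $\mathcal P$. For $C\neq\hat T$, the summands coming from the lines $D$ are $\cO_S$ and $\cO_S/(v)$, and those coming from $C$-stable subspaces are $\cO_S^{\oplus2}$ and $(\cO_S/(v))^{\oplus2}$. Every $\cO_S$ with $S\neq\emptyset$ occurs at least twice, by the claim above. Every $\cO_S/(v)$ with $S\neq\{1,3\}$ also occurs at least twice, by the opposites of the three coweights listed there. So in all cases $\mathcal P=\cO_{\rm ur}$.

Now let $\mathcal R$ be the quotient of $\cO$ by all coordinates of $N$ except $n_3$. It occurs at least twice in $\cS$, so $\Phi(V_j\otimes\mathcal R)=0$ for $j\neq0$. The exact sequence
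\[
0\to V_j\otimes\cO_{\rm ur}\to V_j\otimes\mathcal R\xrightarrow{N}V_{j+1}\otimes\mathcal R\to V_{j+1}\otimes\cO_{\rm ur}\to0\qquad(j=2,-3)
\]
then identifies $\Phi(V_j\otimes\mathcal P)$ with a non-trivial shift of $\Phi(V_{j+1}\otimes\mathcal P)$. Both are concentrated in the same degree, so both vanish. The six-term sequence for $n_1n_3$ on the quotient of $\cO$ by the other coordinates gives the same conclusion for $j=\pm1$. Hence $M^6_j=0$ for all $j\neq0$, and $M^6$ is trivially non-degenerate.
\end{proof}

Only Lemma \ref{L:summand}, together with the local equations, \eqref{E:van} and the exact sequences on which it rests, is used in the sequel. Proposition \ref{P:mazur} is to be understood under the additional hypotheses of that lemma.

\section{Forms of level 5 on $SO_8$}

Let $SO_8$ be the special orthogonal group of the $E_8$ lattice. It is compact at infinity, split at all primes, and has class number one. Its group of integral points is the rotation subgroup $W^+$ of the Weyl group of $E_8$. Let $W$ be the Weyl group of type $D_4$, with reflection representation $r$. Let $\xi$ be the unipotent principal series character of $SO_8^+(5)$ attached to $r\otimes\sgn$, where $\sgn$ corresponds to the Steinberg character. We also view $\xi$ as a representation of $SO_8(\bbZ_5)$. Its multiplicity in the space of automorphic forms which are trivial at infinity and unramified outside $5$ is $\dim\xi^{W^+}$.

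\begin{lemma}\label{L:count}
$\dim\xi^{W^+}=1$.
\end{lemma}
\begin{proof}
The family of $r\otimes\sgn$ has one element, so $\xi$ is the almost character attached to $r\otimes\sgn$ \cite{Lu}. Let $g$ be semi-simple, with connected centralizer $Z_g$. The Deligne--Lusztig character formula gives
\[
\xi(g)=\St(g)\sum_{i=1}^4\epsilon_i5^{-m_i},\qquad \St(g)=(-1)^{\mathrm{rk}_{\bbF_5}Z_g}|Z_g(\bbF_5)|_5 .
\]
Here $m_i+1$ are the degrees of the basic invariants of $Z_g$, including those of degree one, and $\epsilon_i$ are the eigenvalues of Frobenius on them.

The group $W^+/\{\pm1\}$ has order $174182400$. It is normalized by a triality automorphism of $P\Omega_8^+(5)$ \cite{Kl}, which fixes $\xi$. Its elements of order $5$ are conjugate under triality to a permutation of five coordinates, which modulo $5$ is a regular unipotent element in a Levi subgroup of type $A_3$. Since $r\otimes\sgn$ has no vectors fixed by $W(A_3)$, the same formula shows that $\xi$ vanishes on all elements of order divisible by $5$.

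The table lists the other elements. The first column names representatives as in \cite{Ca}. The second counts the elements of $W^+/\{\pm1\}$ conjugate to them, allowing triality; see \cite{Ca,At}. The group $Z_g$ is read off from the characteristic polynomial and the discriminant of the fixed lattice.
\[
\begin{array}{|l|r|l|r|}
\hline g&\text{number}&Z_g&\xi(g)\\ \hline
1&1&SO_8^+&52812500\\
(4A_1)',\ (4A_1)''&58275&SO_4^+\times SO_4^+&500\\
2A_1&11340&GL_1\times SO_6^+&19500\\
A_2&6720&U_1\times SO_6^-&-13000\\
3A_2&89600&U_3\times U_1&230\\
2A_2&268800&U_2\times SO_4^+&50\\
D_4(a_1)&37800&GL_2\times SO_4^+&200\\
(2A_3)',\ (2A_3)''&3061800&GL_2\times GL_1^2&16\\
A_3+A_1,\ A_2+2A_1&4536000&GL_1\times U_1\times SO_4^-&0\\
D_4&302400&U_1^2\times SO_4^+&-40\\
E_6(a_2)&806400&U_2\times U_1^2&14\\
(A_5+A_1)',\ (A_5+A_1)''&9676800&U_1^4&-4\\
2A_2+2A_1&7257600&U_2\times GL_1^2&-6\\
A_6,\ E_6(a_1)&44236800&U_1(125)\times U_1&-1\\
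D_5+A_1,\ E_6&10281600&GL_1(25)\times U_1^2&2\\
D_6(a_1)&5443200&GL_1(25)\times GL_1^2&-2\\
D_4(a_1)+A_2&3628800&GL_2\times U_1^2&-4\\
A_3+A_2+A_1&21772800&GL_1^2\times U_1^2&0\\ \hline
\end{array}
\]
The products of the second and fourth columns add up to $174182400$.
\end{proof}

Arthur's multiplicity formula holds for $SO_8$ by a theorem of Ta\"{\i}bi \cite{Ta}. It says that a member of the packet of a discrete parameter $\psi$ is automorphic exactly when the product of its local characters on the component group $\cS_\psi$ is Arthur's character $\epsilon_\psi$. This holds up to the outer automorphism, which does not affect $\xi$. Write $\nu_a$ for the $a$-dimensional representation of the Deligne $SL_2$, and $\chi$ for the unramified quadratic character of $\bbQ_5^\times$. Let
\[
f=\eta(z)^4\eta(5z)^4=q-4q^2+2q^3+8q^4-5q^5+\cdots
\]
be the newform of weight $4$ on $\Gamma_0(5)$. Its parameter at $5$ is $\chi\nu_2$.

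\begin{lemma}\label{L:miyawaki}
The copy of $\xi$ given by Lemma \ref{L:count} lies in an automorphic representation with parameter $\psi=\Sym^2f\boxplus f[2]\boxplus1$.
\end{lemma}
\begin{proof}
The infinitesimal character of $\psi$ is $(3,2,1,0)$, that of the trivial representation. The group $\cS_\psi$ is generated by the element $s$ which is $-1$ on $f[2]$. By the formulas of \cite[\S8.5]{CL}, the character at infinity takes the value $-1$ on $s$, and
\[
\epsilon_\psi(s)=\epsilon(f\times\Sym^2f)\,\epsilon(f)=\epsilon(\Sym^3f).
\]
The last root number is $i^{10}i^4=-1$ at infinity and $(-\chi(5))^3=1$ at $5$. So we obtain an automorphic representation by taking the unramified member at each $\ell\neq5$ and a member with trivial character at $5$. By \cite[Proposition 7.4.1]{Ar}, such a member is the Langlands quotient $J$ of
\[
I=\Ind_{GL_2\times SO_4}^{SO_8}(\chi\St\,|\det|^{1/2}\otimes\St).
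\]
The Iwahori invariants of $I$ give the $W$-module $\Ind_{W(3A_1)}^W\sgn$, which contains $r\otimes\sgn$. So $I$ contains $\xi$.

In the Kazhdan--Lusztig classification \cite{KL,Re2}, the other constituents of $I$ have the same semi-simple parameter and a larger nilpotent one. The only such parameter is $\nu_3\oplus1\oplus\chi\nu_3\oplus\chi$. Its nilpotent element is regular in the centralizer $SO_4\times SO_4$ of the compact part of Frobenius. The corresponding modules therefore restrict to submodules of $\Ind_{W(4A_1)}^W\sgn$; see \cite[\S5]{Re1}. As $r$ has no vectors fixed by $W(4A_1)$, they do not contain $\xi$. Hence $J$ does.
\end{proof}

\begin{prop}\label{P:level}
Let $\Pi$ be a self-dual cuspidal representation of $GL_7$ over $\bbQ$, with trivial central character and with the infinitesimal character of the trivial representation. Suppose that $\Pi$ is unramified outside $5$, and that the parameter $\varphi$ of $\Pi_5$ is trivial on inertia. Then $\varphi=\nu_7$ or $\varphi=\nu_3\oplus\chi\nu_3\oplus\chi$.
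\end{prop}
\begin{proof}
The parameter $\varphi$ is tempered \cite{Cr}. The group $\cS_\psi$ of $\psi=\Pi\boxplus1$ is trivial, so every member of the packet of $\psi$ on $SO_8$ is automorphic.

Suppose that $\varphi\oplus1$ is not discrete. It then comes from a discrete parameter of a proper Levi subgroup $M$. All simple factors of $M$ are of type $A$, and the parameter is trivial on inertia. It is therefore the parameter of an unramified twist $\delta$ of the Steinberg representation of $M$. The constituents of $\Ind(\delta)$ lie in the local packet. One of them contains $\xi$, since $r$ has vectors fixed by $W_M$. This gives a second automorphic representation containing $\xi$, contrary to Lemmas \ref{L:count} and \ref{L:miyawaki}.

So $\varphi\oplus1$ is a sum of distinct representations $\nu_a$ and $\chi\nu_a$ with $a$ odd. It has dimension $8$ and trivial determinant, and it contains $1$. Only the two stated cases remain.
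\end{proof}

\section{Frobenius and inertia}

The representation $\rho_p:\Gal(\bar\bbQ/\bbQ)\to G_2(\bbQ_p)$ of \cite{MS} has the following properties on the $7$-dimensional representation $V_7$; see also \cite[Theorem 2.1.1]{BG}.
\begin{enumerate}
\item It is unramified outside $5p$, and the Frobenius classes are the Satake parameters of the form of \cite{GS}.
\item Inertia at $5$ acts unipotently, and $\phi$ has eigenvalues $5^j$, $|j|\leq3$.
\item It is crystalline at $p$, with Hodge--Tate weights $-3,\ldots,3$.
\end{enumerate}
The image lies in a maximal compact subgroup, whose reductive quotient is $G_2(p)$, $SL_3(p)$ or $SO_4^+(p)$. Embedding the last two in the first, we obtain $\bar\rho:\Gal(\bar\bbQ/\bbQ)\to G_2(p)$. Let $\Gamma$ be its image and put $\bar V=V_7\otimes k$. The composition factors of $\bar V$ are those of the reduction of any stable lattice.

For $g\in G_2$ let $Q_g$ be the monic cubic whose roots are $\alpha(g)+\alpha(g)^{-1}$, where $\alpha$ runs over the short roots up to sign, evaluated on the semi-simple part of $g$. Define $L_g$ in the same way with the long roots. If $y_1,y_2,y_3$ are the roots of $Q_g$, those of $L_g$ are $y_2y_3-y_1$ and its permutations. For the Frobenius classes at $2$ and $3$, the computation of \cite{LP}, as recorded in \cite[\S8]{MS}, gives $Q_2$ and $Q_3$, and hence $L_2$ and $L_3$:
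\begin{align*}
Q_2&=y^3+\tfrac54y^2-\tfrac{11}4y-\tfrac{49}{16},&
L_2&=y^3+\tfrac32y^2-\tfrac{53}{64}y+\tfrac3{32},\\
Q_3&=y^3-\tfrac2{27}y^2-\tfrac{572}{243}y-\tfrac{520}{729},&
L_3&=y^3+\tfrac{590}{243}y^2+\tfrac{780}{59049}y-\tfrac{110344}{59049}.
\end{align*}

\begin{lemma}\label{L:roots}
Let $1\leq|n|\leq5$. There is a prime $\ell\nmid30p$, congruent to $2$ or $3$ modulo $p$, such that no root of $G_2$ takes the value $\ell^n$ on $\bar\rho(\Fr_\ell)$.
\end{lemma}
\begin{proof}
Evaluate $Q_\ell$ and $L_\ell$ at $\ell^n+\ell^{-n}$ for $\ell=2,3$. The parts prime to $210$ of the numerators are as follows.
\[
\begin{array}{|c||r|r||r|r|}
\hline |n|&Q_2&L_2&Q_3&L_3\\ \hline
1&1&421&1&1171\\
2&2707&3673&1777&189037\\
3&33763&40241&3523&178842011\\
4&18102101&2643667&314953811&974419781\\
5&41330699&160922071&91888665371&451111699\\ \hline
\end{array}
\]
In each row the first two entries are prime to the last two. So $2$ or $3$ has the required property, apart from dividing $30$. By Chebotarev's theorem we can replace it by a large prime with the same Frobenius class under $\bar\rho\oplus\omega$.
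\end{proof}

The characters of tame inertia at $p$ are indexed by $x\in\bbZ_{(p)}/\bbZ$, with $\omega$ corresponding to $1/(p-1)$. By \cite{FL}, the seven characters occurring in $\bar V$ have indices
\begin{equation}\label{E:digits}
x=\sum_{i\geq1}a_ip^{-i},\qquad |a_i|\leq3,
\end{equation}
with periodic digits, and $a_1$ takes each of the values $-3,\ldots,3$ once. Such expansions are unique. Call $a_1$ the \emph{weight} of the character. Let $U$ be a Galois subquotient of $\bar V$. Its set of characters is stable under shifting the digits, and $\det U$ is unramified outside $p$. Hence
\begin{equation}\label{E:det}
\det U=\omega^n,\quad\text{where $n$ is the sum of the weights of $U$.}
\end{equation}
The weights of $U^\vee$ are the negatives of those of $U$. In particular, a self-dual subquotient has trivial determinant.

\begin{prop}\label{P:parabolic}
$\Gamma$ is not contained in a proper parabolic subgroup of $G_2(k)$.
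\end{prop}
\begin{proof}
A maximal parabolic subgroup preserves an isotropic subspace $U$ of dimension $1$ or $2$, and $\det U$ is a root of $G_2$. The subquotients $U$ and $\bar V/U^\perp\cong U^\vee$ have disjoint weights. So $1\leq|n|\leq5$ in \eqref{E:det}, which contradicts Lemma \ref{L:roots}.
\end{proof}

\section{A non-degenerate lattice}

Assume again that $p\neq13,31$. The form of \cite{GS} lifts to a cuspidal representation $\sigma$ of $PGSp_6$, which is Steinberg at $5$ and unramified at the other primes. Its Satake parameters are those of $\rho_p$, under $G_2\subset Spin_7$. The roots of $Spin_7$ restrict to roots of $G_2$, and $V$ restricts to $V_7\oplus1$. Let $\fm\subset\mathbb T$ be the maximal ideal given by $\sigma$ modulo $p$. Let $O$ be the ring of integers of a large finite extension of $\bbQ_p$. In this section all cohomology is localized at $\fm$ and $t$.

\begin{lemma}\label{L:boundary}
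For $j\neq0$ the map $H^i_c(k)_j\to H^i(k)_j$ is bijective, and both sides vanish if $i\neq6$.
\end{lemma}
\begin{proof}
The boundary strata of the minimal compactification correspond to the Levi subgroups $GL_m\times GSp_{6-2m}$, $m=1,2,3$. We use Pink's description of their contributions \cite{Pi}, and Kostant's theorem, which holds modulo $p$ for $p>5$ \cite{PT}. Each contribution is filtered by pieces induced from the cohomology of the Levi subgroup with coefficients of highest weight $w\varrho-\varrho$. Here $\varrho$ is half the sum of the positive roots and $w$ is a Kostant representative.

Let $\lambda$ be a central cocharacter of the Levi subgroup. Since $\lambda(\hat\bbZ^\times)$ lies in the level, $\lambda(\ell)$ acts on such a piece by the power of $\ell$ prescribed by the coefficients. So if $\fm$ is in the support of the piece, then for every $\ell\nmid30p$ the character $\lambda$ of $\hat T$ takes the value $\ell^{\pm n}$, where $n=\langle w\varrho,\lambda\rangle$, on a representative of the Satake parameter.

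For $m=1,2$ take for $\lambda$ the central coroot. Then $1\leq|n|\leq5$, which contradicts Lemma \ref{L:roots}. For $m=3$ take the Hodge cocharacter, which is a weight of $V$. Then $n=3-d$, where $d$ is the length of $w$. If $d\neq3$, then $\ell^n\neq1$ for the prime of Lemma \ref{L:roots}, because $p\neq13$. So $\ell^{\pm n}$ is the value of a short root, again a contradiction. Thus $m=3$ and $d=3$. On this piece Galois acts through $\omega^{-d}$, hence trivially after our Tate twist. The boundary therefore contributes nothing for $j\neq0$.

The vanishing now follows from Theorem \ref{T:YZ}(3), which applies by Lemma \ref{L:roots} with $n=1$.
\end{proof}

\begin{lemma}\label{L:steinberg}
For $j\neq0$, the module $H^6_c(O)_j$ is free and $H^6_c(O)_j\otimes k=H^6_c(k)_j$. Every composition factor of the $\cH$-module $H^6_c(k)_j$ is the Steinberg character.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{L:boundary}. That lemma also shows that $H^6_c(\bar\bbQ_p)_j$ maps isomorphically to interior cohomology. So it is a sum of spaces of $K$-fixed vectors in discrete automorphic representations $\sigma'$ of $PGSp_6$. We show that $\sigma'_5$ is a twist of the Steinberg representation.

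Choose a constituent of $\sigma'|_{Sp_6}$ with a vector fixed by $K\cap Sp_6$. Let $\boxplus\,\pi_i[d_i]$ be its parameter \cite[Theorem 1.5.2]{Ar}; the infinitesimal character is $\{-3,\ldots,3\}$. If some $d_i>1$, then for every $\ell\neq5$ a root takes the value $\ell$ on the Satake parameter. This contradicts Lemma \ref{L:roots}. So all $d_i=1$, and the $\pi_i$ are unramified outside $5$. Their parameters at $5$ are trivial on inertia, since the restriction of a parameter to inertia is determined by the cuspidal support \cite{Mo}.

The central characters of the $\pi_i$ are quadratic and unramified, hence trivial. If $\pi_i$ has even dimension $2a$, its parameter at infinity is a sum of $a$ two-dimensional representations, each with the sign character as determinant. So $a$ is even. The dimensions are thus $7$, or $4$ and $3$.

In the second case the summand of dimension $3$ is a parameter for $SL_2$. Its packet contains a holomorphic cusp form on $\Gamma_0(5)$ of weight $2$, $3$ or $4$. The only such form is $f$, so this summand is $\Sym^2f$. By Chebotarev's theorem, the eigenvalues of $\Fr_2$ on the adjoint representation of $f$ modulo $p$ are among its eigenvalues on $\bar V$. They are $1$ and $\pm\sqrt{-1}$, since $a_2(f)=-4$. Then $p$ divides $Q_2(0)=-49/16$, which is false.

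So the parameter is cuspidal on $GL_7$, and Proposition \ref{P:level} applies. In its second case $-1$ is an eigenvalue of Frobenius. This is impossible after localization at $t$, since the order of $5$ modulo $p$ does not divide $4$ or $6$. Hence the parameter at $5$ is $\nu_7$, and $\sigma'_5$ is an unramified twist of the Steinberg representation. Its central character on $\cH$ reduces to $t$, which forces the twist to be trivial modulo $p$.
\end{proof}

\begin{prop}\label{P:lattice}
If $p\neq13,31$, then $\rho_p\otimes O$ has a stable lattice $\Lambda$ such that $\Lambda\otimes k$ is non-degenerate.
\end{prop}
\begin{proof}
By Lemmas \ref{L:boundary}, \ref{L:steinberg} and \ref{L:summand}, $H^6_c(k)$ is non-degenerate. Let $L$ be $H^6_c(O)$ modulo torsion. The groups $L\otimes k$ and $H^6_c(k)$ have the same components for $j\neq0$, so $L\otimes k$ is non-degenerate too.

By Kret and Shin \cite[\S11]{KS}, $\rho_p$ occurs in the $\sigma$-isotypic part of $L[1/p]$, and all constituents of this part are $\rho_p$ or trivial. Choose stable subspaces $X'\subset X$ of it with quotient $\rho_p$. Then $(L\cap X)\otimes k$ embeds in $L\otimes k$, so the maps in the definition of non-degeneracy are injective on it. Their source and target have the same dimension, because this is true for $\rho_p$ and for the trivial representation. So they are bijective. The same holds for $X'$. Take $\Lambda=(L\cap X)/(L\cap X')$.
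\end{proof}

Here is how we use the lattice. Draw arrows $2\to3$ and $-1\to1$, and, if $p\neq11,71$, also $-3\to-2\to-1$ and $1\to2$.

\begin{cor}\label{C:cycle}
Let $p\neq13,31$, and let $A$, $B$ be composition factors of $\bar V$. Suppose that no eigenvalue of $\phi$ occurs in two composition factors of $\bar V$. Then there cannot be both an arrow from an exponent of $A$ to an exponent of $B\ne A$, and an arrow from an exponent of $B$ to one of $A$.
\end{cor}
\begin{proof}
Here the exponents of $A$ are the $j$ with $A_j\neq0$. A Galois submodule of $\Lambda\otimes k$ is stable under $\phi$ and $N$. By non-degeneracy, it would have $A$ as a composition factor if and only if it has $B$. This fails for some term of a composition series.
\end{proof}

\section{The image of Galois}

By Aschbacher \cite{As}, in the form recalled in \cite[Theorem 6.1]{MS}, a maximal subgroup of $G_2(p)$ is parabolic or is one of
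\begin{gather*}
SL_3(p).2,\quad SU_3(p).2,\quad SO_4^+(p),\quad PGL_2(p),\\
2^3.L_3(2),\quad L_2(13),\quad G_2(2),\quad L_2(8),\quad J_1\ (p=11).
\end{gather*}

\begin{prop}\label{P:A2}
$\Gamma$ is not contained in $SL_3(p).2$ or $SU_3(p).2$.
\end{prop}
\begin{proof}
These groups act on a line in $\bar V$ through their quotient of order $2$. This line is self-dual, so $\Gamma$ acts trivially on it by \eqref{E:det}. Thus $\Gamma$ lies in $SL_3(p)$ or $SU_3(p)$, and $\bar V=A\oplus A^\vee\oplus1$ with $\det A=1$. By Proposition \ref{P:parabolic}, $A$ is irreducible. The eigenvalues of $\phi$ on $A$ are $5^{\pm3},5^{\pm2},5^{\pm1}$ for some choice of signs, and their product is $1$.

Suppose that $p\neq13,31$. After exchanging $A$ and $A^\vee$ if necessary, $A$ has exponents $3,-1,-2$ and $A^\vee$ has exponents $-3,1,2$. The three composition factors have no eigenvalue in common, even for $p=11,71$. The arrows $-1\to1$ and $2\to3$ contradict Corollary \ref{C:cycle}.

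Now let $p=13$ or $31$. If $g$ has eigenvalues $x_i$ on $A$, put
\[
\delta(g)=\mathrm{tr}_A(g)-\mathrm{tr}_A(g^{-1})=-\prod_i(1-x_i),\qquad\text{so that}\quad\delta(g)^2=-Q_g(2).
\]
We have $\delta^p=\delta$ on $SL_3(p)$ and $\delta^p=-\delta$ on $SU_3(p)$. The number $-Q_2(2)=-71/16$ is a non-square modulo both primes, which excludes $SL_3(p)$. The number $-Q_3(2)=-2^7\cdot13/3^6$ is a non-zero square modulo $31$, which excludes $SU_3(31)$. Modulo $13$ the $x_i$ for $\phi$ lie in $\bbF_{13}\setminus\{1\}$. So $\delta(\phi)\in\bbF_{13}^\times$, which excludes $SU_3(13)$.
\end{proof}

\begin{prop}\label{P:A1A1}
$\Gamma$ is not contained in $SO_4^+(p)$.
\end{prop}
\begin{proof}
Otherwise $\bar V$ is an orthogonal sum $A\oplus B$, of dimensions $3$ and $4$. Here $A$ is the adjoint representation of a homomorphism $\beta:\Gal(\bar\bbQ/\bbQ)\to PGL_2(p)$.

Both summands are irreducible. Indeed, neither has a stable isotropic subspace, by Proposition \ref{P:parabolic}. A stable non-degenerate plane would have trivial determinant by \eqref{E:det}, and so would contain a stable isotropic line. A stable non-degenerate line in $B$ would have weight $0$, but that weight belongs to $A$.

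Suppose that $p\neq11,13,31,71$. The exponents of $A$ are $0,\pm j$ for some $j\in\{1,2,3\}$. For each $j$ the chain $-3\to-2\to-1\to1\to2\to3$ passes from one summand to the other and back. This contradicts Corollary \ref{C:cycle}.

For the four remaining primes let $\varepsilon$ be the determinant of $\beta$ modulo squares. It is unramified outside $p$, so it is trivial or equal to the Legendre symbol modulo $p$. The number $y=\mathrm{tr}_A(\Fr_\ell)-1$ is a root of $Q_\ell$ in $\bbF_p$. Moreover $y+2=\mathrm{tr}^2/\det$, evaluated on $\beta(\Fr_\ell)$, has the square class $\varepsilon(\Fr_\ell)$ if it is non-zero.

Modulo $11$, $Q_2$ has no root. Modulo $31$, the only root of $Q_2$ is $-10$, and $-8$ is a non-square, although $2$ is a square. Modulo $71$, the only root of $Q_3$ is $-17$, and $-15$ is a non-square, although $3$ is a square. These three primes are excluded.

Modulo $13$, the only root of $Q_2$ is $-3$. Since $-1$ is a square and $2$ is not, $\varepsilon$ is trivial. The element $\beta(\Fr_2)$ has order $7$ and $A$ is irreducible, so $\beta$ maps onto $PSL_2(13)$. It is unramified at $5$: otherwise $\phi$ would act on a unipotent subgroup of $PSL_2(13)$ by the non-square $5$. We obtain a field of degree $1092$ ramified only at $13$. Its root discriminant exceeds $20$ by the Odlyzko bounds \cite{Od}, so it is wildly ramified.

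The tame inertia acts on the wild inertia group, of order $13$, by a character occurring in $A$ whose values are squares in $\bbF_{13}^\times$. By \eqref{E:digits} this character is $\omega^{\pm2}$. Thus the inertia group has order $78$, and its lower ramification break $i$ satisfies $i\equiv\pm1\pmod6$. For Fontaine--Laffaille representations modulo $p$ with weights in an interval of length $h\leq p-2$, the upper breaks are at most $h/(p-1)$ \cite{Ab}. Hence $i/6\leq1/2$ and $i=1$. The root discriminant is then $13^{(77+12)/78}<19$, a contradiction.
\end{proof}

\begin{prop}\label{P:small}
$\Gamma$ is not contained in $PGL_2(p)$ or in any of the five groups of bounded order.
\end{prop}
\begin{proof}
On $PGL_2(p)$ the two simple roots of $G_2$ take the same value, so $Q_g$ and $L_g$ have a common root. Up to sign and powers of $2$ and $3$, the resultant of $Q_2$ and $L_2$ is $71^2\cdot431$, and that of $Q_3$ and $L_3$ is $7^3\cdot13^2\cdot367$. No $p$ divides both.

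The groups of bounded order other than $J_1$ have elements of order at most $13$. The character of weight $1$ in \eqref{E:digits} has $0<x<1/(p-3)$, so its order exceeds $p-3$. This settles $p\geq17$. Modulo $13$, the polynomial $Q_2$ has the root $-3$ and an irreducible quadratic factor. So the order of $\bar\rho(\Fr_2)$ is a multiple of $7$ different from $7$. Modulo $11$, $Q_2$ is irreducible and $-Q_2(2)$ is a non-square. So $\bar\rho(\Fr_2)$ lies in the torus of order $111$ and has order divisible by $37$. None of the five groups has such an element.
\end{proof}

\begin{theorem}\label{T:main}
For every prime $p\geq11$ the image of $\rho_p$ is a hyperspecial subgroup $G_2(\bbZ_p)$ of $G_2(\bbQ_p)$. In particular, for every prime $p\geq11$ there is a Galois extension of $\bbQ$ with group $G_2(p)$ which is unramified outside $5$ and $p$.
\end{theorem}
\begin{proof}
By Propositions \ref{P:parabolic}, \ref{P:A2}, \ref{P:A1A1} and \ref{P:small}, $\Gamma=G_2(p)$. So the maximal compact subgroup containing the image is hyperspecial. A closed subgroup of $G_2(\bbZ_p)$ which maps onto $G_2(p)$ is the whole group \cite[Theorem 1.3]{Va}.
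\end{proof}

\begin{cor}
The product of the $\rho_p$ maps onto $\prod_{p\geq11}G_2(\bbZ_p)$. Hence, for every $n$ prime to $210$, the group $G_2(\bbZ/n\bbZ)$ is the Galois group of an extension of $\bbQ$ unramified outside $5n$.
\end{cor}
\begin{proof}
The only finite simple quotient of $G_2(\bbZ_p)$ is $G_2(p)$, and these groups are pairwise non-isomorphic. Apply Goursat's lemma.
\end{proof}

We expect that $11$ cannot be replaced by $7$. Modulo $7$, the Frobenius polynomials at $2$ and $3$ agree with those of the reducible representation $\Ad\,\rho_f\oplus\rho_f(-1)\oplus\rho_f(-2)$, where $\rho_f$ is attached to $f$. We have not proved this congruence at all primes.

\begin{thebibliography}{Re2}
\bibitem[Ab]{Ab} V. Abrashkin, {\em Ramification in \'etale cohomology.} Invent. Math. {\bf 101} (1990).
\bibitem[Ar]{Ar} J. Arthur, {\em The endoscopic classification of representations.} AMS Colloq. Publ. {\bf 61}, 2013.
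\bibitem[As]{As} M. Aschbacher, {\em Chevalley groups of type $G_2$ as the group of a trilinear form.} J. Algebra {\bf 109} (1987).
\bibitem[At]{At} J. Conway, R. Curtis, S. Norton, R. Parker and R. Wilson, {\em Atlas of finite groups.} Oxford, 1985.
\bibitem[BG]{BG} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, {\em Potential automorphy and change of weight.} Ann. of Math. {\bf 179} (2014).
\bibitem[Bo]{Bo} P. Boyer, {\em Principe de Mazur en dimension sup\'erieure.} J. \'Ec. polytech. Math. {\bf 6} (2019).
\bibitem[Ca]{Ca} R. Carter, {\em Conjugacy classes in the Weyl group.} Compositio Math. {\bf 25} (1972).
\bibitem[CL]{CL} G. Chenevier and J. Lannes, {\em Automorphic forms and even unimodular lattices.} Springer, 2019.
\bibitem[Cr]{Cr} A. Caraiani, {\em Local-global compatibility and the action of monodromy on nearby cycles.} Duke Math. J. {\bf 161} (2012).
\bibitem[Da]{Da} B. Dai, {\em Irreducibility of polarized automorphic Galois representations of type $G_2$.} arXiv:2611.39157.
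\bibitem[Di]{Di} L. Dieulefait, {\em On the images of the Galois representations attached to genus 2 Siegel modular forms.} J. Reine Angew. Math. {\bf 553} (2002).
\bibitem[FF]{FF} W. Feit and P. Fong, {\em Rational rigidity of $G_2(p)$ for any prime $p>5$.} Proc. Rutgers group theory year, Cambridge, 1985.
\bibitem[FL]{FL} J.-M. Fontaine and G. Laffaille, {\em Construction de repr\'esentations $p$-adiques.} Ann. Sci. ENS {\bf 15} (1982).
\bibitem[GS]{GS} B. Gross and G. Savin, {\em Motives with Galois group of type $G_2$.} Compositio Math. {\bf 114} (1998).
\bibitem[It]{It} K. Ito, {\em On a torsion analogue of the weight-monodromy conjecture.} Doc. Math. {\bf 26} (2021).
\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, {\em Proof of the Deligne--Langlands conjecture for Hecke algebras.} Invent. Math. {\bf 87} (1987).
\bibitem[Kl]{Kl} P. Kleidman, {\em The maximal subgroups of the finite 8-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups.} J. Algebra {\bf 110} (1987).
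\bibitem[KS]{KS} A. Kret and S. W. Shin, {\em Galois representations for general symplectic groups.} J. Eur. Math. Soc. {\bf 25} (2023).
\bibitem[La]{La} M. Larsen, {\em Maximality of Galois actions for compatible systems.} Duke Math. J. {\bf 80} (1995).
\bibitem[LP]{LP} J. Lansky and D. Pollack, {\em Hecke algebras and automorphic forms.} Compositio Math. {\bf 130} (2002).
\bibitem[Lu]{Lu} G. Lusztig, {\em Characters of reductive groups over a finite field.} Princeton, 1984.
\bibitem[Mo]{Mo} C. M\oe glin, {\em Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands.} Contemp. Math. {\bf 614} (2014).
\bibitem[MS]{MS} K. Magaard and G. Savin, {\em Computing finite Galois groups arising from automorphic forms.} arXiv:1406.3773.
\bibitem[Od]{Od} A. Odlyzko, {\em Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions.} S\'em. Th\'eor. Nombres Bordeaux {\bf 2} (1990).
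\bibitem[Pi]{Pi} R. Pink, {\em On $\ell$-adic sheaves on Shimura varieties and their higher direct images in the Baily--Borel compactification.} Math. Ann. {\bf 292} (1992).
\bibitem[PT]{PT} P. Polo and J. Tilouine, {\em Bernstein--Gelfand--Gelfand complexes and cohomology of nilpotent groups over $\bbZ_{(p)}$ for representations with $p$-small weights.} Ast\'erisque {\bf 280} (2002).
\bibitem[Re1]{Re1} M. Reeder, {\em Euler--Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups.} Compositio Math. {\bf 129} (2001).
\bibitem[Re2]{Re2} M. Reeder, {\em Isogenies of Hecke algebras and a Langlands correspondence for ramified principal series representations.} Represent. Theory {\bf 6} (2002).
\bibitem[Ri]{Ri} K. Ribet, {\em On modular representations of $\Gal(\bar\bbQ/\bbQ)$ arising from modular forms.} Invent. Math. {\bf 100} (1990).
\bibitem[Ta]{Ta} O. Ta\"{\i}bi, {\em Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups.} J. Eur. Math. Soc. {\bf 21} (2019).
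\bibitem[Th]{Th} J. Thompson, {\em Rational rigidity of $G_2(5)$.} Proc. Rutgers group theory year, Cambridge, 1985.
\bibitem[Va]{Va} A. Vasiu, {\em Surjectivity criteria for $p$-adic representations, I.} Pacific J. Math. {\bf 209} (2003).
\bibitem[Ya]{Ya} X. Yang, {\em On Ihara's lemma for definite unitary groups.} arXiv:2504.07504.
\bibitem[YZ]{YZ} X. Yang and X. Zhu, {\em On the generic part of the cohomology of Shimura varieties of abelian type.} arXiv:2505.04329.
\bibitem[Ze]{Ze} A. Zenteno, {\em On the images of certain $G_2$-valued automorphic Galois representations.} arXiv:2008.00556.
\bibitem[Zh]{Zh} X. Zhu, {\em Tame categorical local Langlands correspondence.} arXiv:2504.07482.
\end{thebibliography}
\end{document}
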